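\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bze}{{\boldsymbol\zeta}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathsf G}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\aL}{\mathsf a_L}
\newcommand{\aR}{\mathsf a_R}
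\newcommand{\he}{\tfrac\eta2}

\title{On local matrix elements for the open XXZ chain with a boundary constraint: a proof by recursion on the sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niccoli and Terras expressed as $m$-fold sums the mean values, in Bethe eigenstates, of a family of operators acting on the first $m$ sites of the open XXZ chain with two non-longitudinal boundary fields tied by one constraint. We give a short and self-contained proof of their formula. The Bethe vector is defined by a recursion which detaches one site at a time and can be inverted explicitly. This recursion yields the action of both the local operators and the transfer matrix, and a linear system then produces the $m\times m$ determinant of the formula. The argument needs no separation of variables, no creation operators, no solution of the quantum inverse problem, no boundary-bulk decomposition and no previously known scalar product. We also restore a factor missing from the printed formula, and show that one singular choice of gauge has to be excluded.
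\end{abstract}

\tableofcontents

\section{Introduction}

This paper returns to the main result of Niccoli and Terras in \cite{NT24}, their Theorem~5.1.\footnote{We follow the text and numbering of the August 2022 arXiv version of \cite{NT24}.} That theorem concerns the open XXZ spin-1/2 chain in which both boundary fields are non-longitudinal and satisfy the constraint of \cite{Nep04,CLSW03}. It computes, in an eigenstate described by ordinary Bethe equations, the mean values of a family of operators supported on the first $m$ sites. It is the finite-size formula from which the multiple integrals of \cite{NT24} for the half-infinite chain are deduced.

The open chain with longitudinal fields was solved in \cite{ABBBQ87,Skl88}, and its boundary correlation functions were obtained in \cite{JKKKM95,KKMNST07}. For non-longitudinal fields under the constraint, Bethe states were constructed in \cite{CLSW03,YZ07} with the help of Baxter's Vertex-IRF transformation \cite{Bax73}, and in coordinate form in \cite{CRS10,ZKP21}. Separation of Variables (SoV) later gave the whole spectrum \cite{FKN14,KMN14,MN19} and determinant formulas for scalar products \cite{KMNT18}.

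The derivation in \cite{NT24} draws on most of this machinery. Eigenstates are built by SoV and rewritten as gauged boundary Bethe states. These are expanded over gauged bulk Bethe states. The action of local operators on the latter is taken from \cite{NT22}, where it rests on the quantum inverse problem \cite{KMT99}. The result is reassembled into boundary states and converted back into separate states, whose scalar products are taken from \cite{KMNT18}. The extension to the XYZ chain \cite{NT25} follows the same scheme, and the treatment of a special boundary field in \cite{NT26} also goes through SoV. Functional SoV \cite{BBR26} dispenses with the constraint, but gives a different formula, for one-point functions only.

Our purpose is to replace this chain of results by a single formula, the recursion \eqref{rec}, which we take as the \emph{definition} of the Bethe vector. Read from left to right, it detaches the first site of the chain. Solved backwards, it attaches a site in a prescribed state. A local operator therefore acts by detaching $m$ sites and attaching them again. The same recursion gives the action of the transfer matrix, after three local checks: one for two adjacent sites and one for each end of the chain. The only outside input consists of the elementary properties (T1)--(T3) of the transfer matrix recalled below.

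The ideas combined here have the following origins. The recursion is modelled on the composite-model decomposition of Izergin and Korepin \cite{IK84}, on the boundary-bulk decompositions of \cite{KKMNST07,NT24}, and on the shape of the formula to be proved. Its form and the two-site check parallel the vertex operators of Lukyanov and Pugai \cite{LP96}, which were applied to boundaries in \cite{MW97}. Freezing a site by setting a root equal to an inhomogeneity goes back to Korepin \cite{Kor82}. Exchange and reflection relations for off-shell Bethe vectors are standard in the theory of the boundary qKZ equations, see \cite{RSV15} for diagonal boundaries. The off-shell action of the transfer matrix has the form familiar from the algebraic Bethe ansatz \cite{Skl88,CLSW03}. Using it as a linear system for scalar products is the idea of Belliard and Slavnov \cite{BS19}, applied to the open XXZ chain in \cite{BPS21}.

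The paper is organized as follows. Section~\ref{sec-model} fixes the notation and lists the local relations. In section~\ref{sec-states} we define the Bethe vectors and compute the action of the transfer matrix on them. Section~\ref{sec-act} gives the action of local operators. Section~\ref{sec-mat} contains the scalar products and the main result, Theorem~\ref{thm}. The two remarks which follow it explain the two points at which the printed statement of \cite{NT24} must be amended.

\section{The open XXZ chain with a boundary constraint}\label{sec-model}

\subsection{General framework}

We write throughout
\begin{equation}
[u]=\sinh u,\qquad x(u)=\sinh^2u,\qquad\text{so that}\qquad x(u)-x(u')=[u-u'][u+u'].
\end{equation}
The model is defined by the matrices
\begin{gather}
R(u)=\begin{pmatrix}[u+\eta]&0&0&0\\0&[u]&[\eta]&0\\0&[\eta]&[u]&0\\0&0&0&[u+\eta]\end{pmatrix},
\qquad \check R(u)=\mathsf P R(u)=R(u)\mathsf P,\\
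\K(t;\varphi,\psi,\tau)=\cosh t+\frac{[t]}{[\varphi]\cosh\psi}
\begin{pmatrix}[\psi]\cosh\varphi&e^{\tau}\cosh t\\ e^{-\tau}\cosh t&-[\psi]\cosh\varphi\end{pmatrix},
\end{gather}
where $\mathsf P$ is the permutation. The matrix $\K(t)$ is the matrix $K(t+\eta/2)$ of \cite{NT24}. The field at site $1$ is encoded in $\K_L(t)=\K(t;\varphi_-,\psi_-,\tau_-)$ and the field at site $N$ in $\K_R(t)=\K(t;\varphi_+,\psi_+,\tau_+)$. With inhomogeneities $\xi_1,\dots,\xi_N$, the transfer matrix on $(\mathbb C^2)^{\otimes N}$ is
\begin{multline}\label{transfer}
\T(u)=\tr_0\Big\{\K_{L,0}(u+\he)\,R_{01}(u-\xi_1-\he)\cdots R_{0N}(u-\xi_N-\he)\\
\times\K_{R,0}(u-\he)\,R_{0N}(u+\xi_N-\he)\cdots R_{01}(u+\xi_1-\he)\Big\}.
\end{multline}

We fix $M\in\{1,\dots,N\}$ and impose the constraint
\begin{equation}\label{constraint}
\tau_+-\tau_-=-(\varphi_++\psi_+)-(\varphi_--\psi_-)-(N-1-2M)\eta \mod 2i\pi .
\end{equation}
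The constraint of \cite{NT24} involves two signs $\epsilon_{\varphi_\pm}$, which we have set to $+1$. Nothing is lost by doing so. The substitution $(\varphi,\psi,\tau)\to(-\varphi,-\psi,\tau+i\pi)$ leaves $\K$ unchanged. Performed at one end of the chain, it reverses the corresponding sign in the constraint, the gauge parameters, the Bethe equations and the final formula.

Set $\zeta_n=\xi_n-\eta/2$ and
\begin{gather}
\mathsf a(t;\varphi,\psi)=\frac{[t+\varphi]\cosh(t+\psi)}{[\varphi]\cosh\psi}
=\frac{[\varphi-\psi]+[2t+\varphi+\psi]}{2[\varphi]\cosh\psi},\\
\aR(t)=\mathsf a(t;\varphi_+,\psi_+),\qquad \aL(t)=\mathsf a(t;\varphi_-,-\psi_-),\\
w_k(u)=x(\xi_k)-x(u-\he)=-[u+\zeta_k][u-\zeta_k-\eta],\qquad
W_n(u)=\aR(-u-\he)\prod_{k=n}^Nw_k(u).
\end{gather}
The coefficient $\A$ of the $TQ$-equation of \cite{NT24}, and the associated difference operator $\D$, are given by
\begin{equation}\label{defA}
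\A(-u)=(-1)^N\frac{[2u-\eta]}{[2u]}\,\aL(-u-\he)\,W_1(u),\qquad
\D P(u)=\A(u)P(u-\eta)+\A(-u)P(u+\eta).
\end{equation}
If $P$ is a polynomial in $x(u)$ of degree $r$, then $\D P$ is even, $i\pi$-periodic and free of poles, so it is a polynomial in $x(u)$ of degree at most $r+N+2$. Note that $\A(\zeta_n)=\A(-\zeta_n-\eta)=0$.

We use three classical facts \cite{Skl88,KMN14}.
\begin{itemize}
\item[(T1)] The operators $\T(u)$ commute, and $\T(u)$ is a polynomial in $x(u)$ of degree at most $N+2$.
\item[(T2)] $\T(u)=\A(u)\,\mathrm{Id}$ for $u=\eta/2$ and for $u=\eta/2+i\pi/2$.
\item[(T3)] If $\mathsf X=\check R_{n,n+1}(\xi_{n+1}-\xi_n)$, then $\mathsf X\,\T(u)=\T(u)|_{\xi_n\leftrightarrow\xi_{n+1}}\mathsf X$. If $\mathsf X=\K_{R,N}(-\xi_N)$, then $\mathsf X\,\T(u)=\T(u)|_{\xi_N\to-\xi_N}\mathsf X$.
\end{itemize}
Property (T2) follows from $R(u)R(-u)=[\eta+u][\eta-u]$, and (T3) is a restatement of the Yang-Baxter and reflection equations.

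\subsection{Gauge parameters and local relations}

The Vertex-IRF matrix and the gauge parameters are
\begin{gather}
S(u|\alpha,\beta)=\begin{pmatrix}e^{u-\eta(\alpha+\beta)}&e^{u-\eta(\alpha-\beta)}\\1&1\end{pmatrix},\\
\eta\alpha=-\tau_--\tfrac{i\pi}2+i\pi\ell,\qquad \eta\beta=\varphi_--\psi_-+\tfrac{i\pi}2+i\pi\ell \mod 2i\pi,\qquad \ell\in\mathbb Z.\label{gauge}
\end{gather}
We put
\begin{equation}
v(\xi,y)=\begin{pmatrix}e^{y-\xi/2}\\e^{\xi/2}\end{pmatrix},\qquad v_\pm(\xi,h)=v(\xi,-\eta\alpha\mp h).
\end{equation}
Up to the common factor $e^{\xi/2}$, the vectors $v_+$ and $v_-$ are the columns of $S(-\xi|\alpha,h/\eta)$. They form a basis of $\mathbb C^2$ when $[h]\ne0$, and $v^*_\pm(\xi,h)$ denotes the dual basis.

\begin{lemma}\label{lem-local}
{\rm(a)} For signs $\varepsilon,\varepsilon'$ let $\ket{\varepsilon\varepsilon'}=v_\varepsilon(\xi,h)\otimes v_{\varepsilon'}(\xi',h+\varepsilon\eta)$, and let $\ket{\varepsilon\varepsilon'}'$ be the same vector with $\xi$ and $\xi'$ interchanged. With $u=\xi'-\xi$,
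\begin{equation}\label{RIRF}
\check R(u)\ket{\pm\pm}=[u+\eta]\ket{\pm\pm}',\qquad
\check R(u)\ket{\pm\mp}=[u+\eta]\ket{\pm\mp}'+\frac{[u][h\pm\eta]}{[h]}\big(\ket{\mp\pm}'-\ket{\pm\mp}'\big).
\end{equation}
{\rm(b)} Let $\chi=\varphi+\psi$, $D=[\varphi]\cosh\psi$ and $y=\tau+\theta$. For any $h$ with $[h]\neq0$,
\begin{equation}\label{KIRF}
\K(\xi)\,v(-\xi,y)=\frac{[\varphi-\psi][h]+[\chi][2\xi+h]-[2\xi][\theta-h]}{2D[h]}\,v(\xi,y)
+\frac{e^h[2\xi]\big([\theta]-[\chi]\big)}{2D[h]}\,v(\xi,y-2h).
\end{equation}
The right-hand side reduces to $\mathsf a(\xi)v(\xi,y)$ for $\theta=\chi$, and to $\mathsf a(-\xi)v(\xi,y)$ for $\theta=i\pi-\chi$. Moreover $\K(\xi)\K(-\xi)=\mathsf a(\xi)\mathsf a(-\xi)$.

\noindent{\rm(c)} At the left end,
\begin{equation}\label{KL}
\K_L(-\xi)\,v_\pm(-\xi,\eta\beta)=\aL(\mp\xi)\,v_\pm(\xi,\eta\beta),\qquad
\tr_0\{\K_{L,0}(t+\eta)\check R_{01}(2t)\}=[2t+2\eta]\,\K_{L,1}(t).
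\end{equation}
\end{lemma}

\begin{proof}
Write $v(\xi,y)=\G(\xi)\binom{e^y}{1}$ with $\G(\xi)=\mathrm{diag}(e^{-\xi/2},e^{\xi/2})$, and let $e_1,e_2$ be the canonical basis.

(a) One has $\check R(u)\,(\G(\xi)\otimes\G(\xi'))=(\G(\xi')\otimes\G(\xi))\,([u+\eta]+[u]\,\mathsf e)$, where
\[
\mathsf e\,\tbinom{e^y}{1}\otimes\tbinom{e^{y'}}{1}=(e^{y'}-e^{y-\eta})\,\mathsf s,\qquad \mathsf s=e_1\otimes e_2-e^\eta\,e_2\otimes e_1 .
\]
The coefficient of $\mathsf s$ is $0$ for $\ket{\pm\pm}$ and $\pm2e^{-\eta\alpha}[h\pm\eta]$ for $\ket{\pm\mp}$. Once the factors $\G$ are removed, $\ket{-+}-\ket{+-}=2e^{-\eta\alpha}[h]\,\mathsf s$. This gives \eqref{RIRF}.

(b) One has
\begin{gather*}
2D\,\G(\xi)^{-1}\K(\xi)\G(-\xi)=[\varphi-\psi]+[\chi]\cosh2\xi+[2\xi]\,J,\qquad
J=\begin{pmatrix}[\chi]&e^\tau\\e^{-\tau}&-[\chi]\end{pmatrix},\qquad J^2=\cosh^2\chi,\\
[h]\,J\tbinom{e^y}{1}=\big([\chi]\cosh h-[\theta-h]\big)\tbinom{e^y}{1}+e^h\big([\theta]-[\chi]\big)\tbinom{e^{y-2h}}{1},
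\end{gather*}
and all the assertions follow.

(c) Apply (b) to $\K_L(-\xi)=\K(\xi;-\varphi_-,\psi_-,\tau_-)$. By \eqref{gauge}, $v_+$ and $v_-$ correspond to $\theta=\chi$ and $\theta=i\pi-\chi$. For the trace, the map $X\mapsto\tr_0\{X_0\check R_{01}(2t)\}$ multiplies the identity by $2[t+\eta]\cosh t$, the matrix $\sigma^z$ by $2[t]\cosh(t+\eta)$, and off-diagonal matrices by $[2t]$.
\end{proof}

\section{Decomposition of Bethe states site by site}\label{sec-states}

Until the proof of Theorem~\ref{thm}, the parameters $\eta,\xi_n,\varphi_\pm,\psi_\pm$ are generic. Formulas involving arbitrary roots are identities between meromorphic functions of these roots.

\subsection{The recursion and its inverse}

For a set of roots $\bmu=\{\mu_1,\dots,\mu_r\}$, let $Q_\bmu(u)=\prod_j(x(u)-x(\mu_j))$. A sum over $z\in\pm\bmu$ runs over the $2r$ values $\pm\mu_j$, and $\bmu\setminus z$ is obtained by deleting the corresponding $\mu_j$. For such $z$ we define
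\begin{equation}\label{rho}
\rho_n(z|\bmu)=\Res_{u=z}\frac{W_n(u)\,Q_\bmu(u+\eta)}{[2u+\eta]\,Q_\bmu(u)}
=\frac{[\eta]\,W_n(z)\,Q_{\bmu\setminus z}(z+\eta)}{[2z]\,Q_{\bmu\setminus z}(z)} .
\end{equation}
With the notation
\begin{equation}
\varpi(u)=[2u+\eta][2u-\eta],\qquad Y_\bmu(u)=\frac{\A(-u)\,Q_\bmu(u+\eta)}{\varpi(u)},
\end{equation}
the definitions \eqref{defA} give
\begin{equation}\label{rhoY}
\rho_1(z|\bmu)=\frac{(-1)^N\,Y_\bmu(z)}{\aL(-z-\he)\,Q_{\bmu\setminus z}(z)},\qquad
\frac{\D Q_\bmu(u)}{\varpi(u)}=Y_\bmu(u)+Y_\bmu(-u).
\end{equation}

We attach to the site $n$ and the number of roots $r$ the height
\begin{equation}
h(n,r)=\eta\,(\beta+n-1-2M+2r).
\end{equation}
Thus $h(1,M)=\eta\beta$, $h(n+1,r)=h(n,r)+\eta$ and $h(n+1,r-1)=h(n,r)-\eta$. We define vectors $\Psi_n(\bmu)$, supported on the sites $n,\dots,N$, by
\begin{equation}\label{rec}
\boxed{\;\Psi_n(\bmu)=\frac{Q_\bmu(\zeta_n)}{[h]}\bigg\{v_+\otimes\Psi_{n+1}(\bmu)
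+v_-\otimes\sum_{z\in\pm\bmu}\frac{[z-\zeta_n-h]}{[z-\zeta_n]}\,\rho_{n+1}(z|\bmu)\,\Psi_{n+1}(\bmu\setminus z)\bigg\}\;}
\end{equation}
where $h=h(n,r)$ and $v_\pm=v_\pm(\xi_n,h)$. The recursion starts from constants $\Psi_{N+1}(\bmu)=\gamma_r$, given by $\gamma_0=1$ and
\begin{equation}\label{gamma}
\gamma_r=\gamma_{r-1}\,\frac{e^{h}\big([\varphi_++\psi_+]-[\varphi_++\psi_++2h-2r\eta]\big)}{2[\varphi_+]\cosh\psi_+},\qquad h=h(N,r).
\end{equation}
For generic parameters, no $[h(n,r)]$ and no $\gamma_r$ vanishes. The \emph{Bethe vector} is $\Psi(\bmu)=\Psi_1(\bmu)$ with $r=M$.

\begin{proposition}\label{prop-inv}
The vector $\Psi_n(\bmu)$ is a symmetric polynomial in the $x(\mu_j)$, of degree at most $N-n+1$ in each of them. Let $\tilde\bmu=\bmu\cup\zeta_n$ and $c_n(\bmu)=[\eta]\,W_{n+1}(\zeta_n)\,Q_\bmu(\zeta_n+\eta)$. Then
\begin{align}
v_-(\xi_n,h(n,r+1))\otimes\Psi_{n+1}(\bmu)&=\frac{\Psi_n(\tilde\bmu)}{c_n(\bmu)},\label{down}\\
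v_+(\xi_n,h(n,r))\otimes\Psi_{n+1}(\bmu)&=-\frac1{c_n(\bmu)}\sum_{z\in\pm\tilde\bmu}
\frac{[z-\zeta_n-h(n,r)]}{[z-\zeta_n+\eta]}\,\rho_n(z|\tilde\bmu)\,\Psi_n(\tilde\bmu\setminus z).\label{up}
\end{align}
\end{proposition}

\begin{proof}
Since $Q_\bmu(\zeta_n)=-[z-\zeta_n][z+\zeta_n]\,Q_{\bmu\setminus z}(\zeta_n)$, the coefficient of $v_-$ in \eqref{rec} is
\begin{equation}\label{polform}
-\frac{[\eta]}{[h]}\sum_{z\in\pm\bmu}
\frac{[z+\zeta_n][z-\zeta_n-h]\,W_{n+1}(z)\,Q_{\bmu\setminus z}(\zeta_n)\,Q_{\bmu\setminus z}(z+\eta)}{[2z]\,Q_{\bmu\setminus z}(z)}\,\Psi_{n+1}(\bmu\setminus z).
\end{equation}
The numerator is a Laurent polynomial in $e^{2z}$, so the sum over the sign of $z$ removes the denominator $[2z]$. The remaining sum is symmetric in the roots, so its possible simple poles at $x(\mu_j)=x(\mu_l)$ cancel. By descending induction on $n$, it is a polynomial, and each term is $O(x(\mu_j)^{N-n+1})$ at infinity. The same is clear for the coefficient of $v_+$.

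Now apply \eqref{rec} to $\tilde\bmu$. The coefficient of $v_+$ vanishes, and only $z=\zeta_n$ survives in \eqref{polform}. This term is $c_n(\bmu)\Psi_{n+1}(\bmu)$, which proves \eqref{down}.

Finally, solve \eqref{rec} for $v_+\otimes\Psi_{n+1}(\bmu)$ and insert \eqref{down}. We get
\[
v_+\otimes\Psi_{n+1}(\bmu)=\frac{[h]\,\Psi_n(\bmu)}{Q_\bmu(\zeta_n)}
-\sum_{z\in\pm\bmu}\frac{[z-\zeta_n-h]}{[z-\zeta_n]}\,\frac{\rho_{n+1}(z|\bmu)}{c_n(\bmu\setminus z)}\,\Psi_n(\tilde\bmu\setminus z).
\]
This is \eqref{up}, because \eqref{rho} gives $\rho_n(-\zeta_n|\tilde\bmu)=0$ and
\[
\rho_n(\zeta_n|\tilde\bmu)=\frac{[\eta]\,c_n(\bmu)}{Q_\bmu(\zeta_n)},\qquad
\frac{\rho_n(z|\tilde\bmu)}{[z-\zeta_n+\eta]\,c_n(\bmu)}=\frac{\rho_{n+1}(z|\bmu)}{[z-\zeta_n]\,c_n(\bmu\setminus z)}\quad(z\in\pm\bmu).\qedhere
\]
\end{proof}

\subsection{Exchange and reflection relations}

\begin{proposition}\label{prop-exch}
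The Bethe vector satisfies
\begin{align}
\check R_{n,n+1}(\xi_{n+1}-\xi_n)\,\Psi(\bmu)&=[\xi_{n+1}-\xi_n+\eta]\;\Psi(\bmu)|_{\xi_n\leftrightarrow\xi_{n+1}},\qquad 1\le n<N,\label{exch}\\
\K_{R,N}(-\xi_N)\,\Psi(\bmu)&=\aR(-\xi_N)\;\Psi(\bmu)|_{\xi_N\to-\xi_N}.\label{refl}
\end{align}
\end{proposition}

\begin{proof}
The steps of \eqref{rec} at the sites $k<n$ depend on $\xi_n,\dots,\xi_N$ only through $W_{k+1}$, which is invariant under their permutations and sign changes. It is therefore enough to prove \eqref{exch} for $\Psi_n(\bmu)$ and \eqref{refl} for $\Psi_N(\bmu)$, with any number $r$ of roots. We write $P=Q_\bmu$.

\smallskip\noindent\emph{Two adjacent sites.}
Put $\zeta=\zeta_n$, $\zeta'=\zeta_{n+1}$, $u=\zeta'-\zeta$, $h=h(n,r)$ and $\rho(z)=\rho_{n+2}(z|\bmu)$. By \eqref{rho},
\[
\rho_{n+1}(z|\bmu)\,Q_{\bmu\setminus z}(\zeta')=\rho(z)P(\zeta')\frac{[z-\zeta'-\eta]}{[z-\zeta']},\qquad
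\rho_{n+2}(z'|\bmu\setminus z)=\rho(z')\frac{[z'-z][z'+z]}{[z'-z+\eta][z'+z+\eta]} .
\]
Apply \eqref{rec} twice, and drop from each term the factors which are symmetric in $\zeta,\zeta'$. There are three kinds of terms.

The term in $\Psi_{n+2}(\bmu)$ is $\ket{++}$, and it satisfies \eqref{exch} by \eqref{RIRF}.

The term in $\Psi_{n+2}(\bmu\setminus z)$ is
\[
\frac{X_+}{[h+\eta]}\ket{+-}+\frac{X_-}{[h-\eta]}\ket{-+},\qquad
X_+=[z-\zeta][z-\zeta'-h-\eta],\quad X_-=[z-\zeta-h][z-\zeta'-\eta].
\]
Here $2X_\pm=\cosh(2z-\zeta-\zeta'-h-\eta)-\cosh(u+\eta\pm h)$. It follows that $X_+-X_-=-[u+\eta][h]$, and that interchanging $\zeta$ and $\zeta'$ turns $X_\pm$ into $X_\pm\pm[u][h\pm\eta]$. With \eqref{RIRF}, these two identities give \eqref{exch} for this term.

The term in $\Psi_{n+2}(\bmu\setminus\{z,z'\})$ is $\ket{--}$ times a factor symmetric in $z,z'$, times
\begin{multline*}
\frac{[d]}{[d+\eta]}\,[z-\zeta-h][z'-\zeta]\,[z-\zeta'-\eta][z'-\zeta'-h+\eta]\\
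=\frac{[d]}{4[d+\eta]}\big(C-\cosh(d+h)\big)\big(C'-\cosh(d-h+2\eta)\big).
\end{multline*}
Here $d=z'-z$, $C=\cosh(z+z'-2\zeta-h)$ and $C'=\cosh(z+z'-2\zeta'-h)$. Interchanging $\zeta$ and $\zeta'$ changes this expression by $\frac12(C'-C)[d][h-\eta]$. The change is antisymmetric in $z,z'$, so it cancels in the sum over $z$ and $z'$. This proves \eqref{exch}.

\smallskip\noindent\emph{The last site.}
Put $\xi=\xi_N$, $h=h(N,r)$, $\chi=\varphi_++\psi_+$, $D=[\varphi_+]\cosh\psi_+$ and $\theta=\chi+2h-2r\eta$. The constraint \eqref{constraint} says precisely that
\[
v_-(\xi,h)=v(\xi,\tau_++\theta),\qquad v_+(\xi,h)=v(\xi,\tau_++\theta-2h).
\]
For $r=0$ we have $\theta-2h=\chi$, and \eqref{refl} follows from Lemma~\ref{lem-local}(b). For $r\ge1$, the sum in \eqref{rec} is $\gamma_{r-1}$ times the sum of the residues at $t=\pm\mu_j+\eta/2$ of the $i\pi$-periodic function
\[
f(t)=\frac{\aR(-t)\,[t-\xi-h]}{[2t]\,[t-\xi]}\,\frac{P(t+\he)}{P(t-\he)} .
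\]
The sum of all the residues in a period strip is $\frac12(f(+\infty)-f(-\infty))=[\theta-h]/(2D)$. The other poles are $0$, $i\pi/2$ and $\xi$. At the first two the ratio of the $P$'s equals $1$, and we find
\[
\Res_{0}f+\Res_{i\pi/2}f=\frac{[\varphi_+-\psi_+][h]+[\chi][2\xi+h]}{2D[2\xi]},\qquad
\Res_{\xi}f=-\frac{[h]\,\aR(-\xi)\,P(\xi+\he)}{[2\xi]\,P(\xi-\he)} .
\]
Comparison with \eqref{KIRF} and \eqref{gamma} gives
\[
\Psi_N(\bmu)=\frac{\gamma_{r-1}}{[2\xi]}\Big\{P(\xi+\he)\,\aR(-\xi)\,v_-(\xi,h)-P(\xi-\he)\,\K_R(\xi)\,v_-(-\xi,h)\Big\}.
\]
Since $P$ is even and $\K_R(-\xi)\K_R(\xi)=\aR(-\xi)\aR(\xi)$, this vector satisfies \eqref{refl}.
\end{proof}

\subsection{Action of the transfer matrix}

\begin{proposition}\label{prop-off}
For any set $\bmu$ of $M$ roots, and with $\bnu=\bmu\cup u$,
\begin{equation}\label{off}
\T(u)\,\Psi(\bmu)=\varpi(u)\sum_{z\in\bnu}\frac{\D Q_\bmu(z)}{\varpi(z)\,Q_{\bnu\setminus z}(z)}\,\Psi(\bnu\setminus z).
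\end{equation}
\end{proposition}

\begin{proof}
Let $P=Q_\bmu$. The term $z=u$ on the right is $(\D P(u)/P(u))\,\Psi(\bmu)$, and its pole at $x(u)=x(\mu_j)$ cancels against that of the term $z=\mu_j$. By (T1) and Proposition~\ref{prop-inv}, the difference of the two sides is therefore a polynomial in $x(u)$ of degree at most $N+2$. It vanishes at the two points of (T2), since there $\varpi(u)=\A(-u)=0$ and $P(u-\eta)=P(u)$.

The function $\A$ is invariant under permutations and sign changes of the $\xi_n$. By (T3), the difference thus obeys the relations \eqref{exch} and \eqref{refl}, in which the matrices are invertible. If it vanishes at $u=\zeta_1$ for generic $\xi_1,\dots,\xi_N$, it then vanishes at all the points $u=\pm\xi_n-\eta/2$. This makes $2N+2>N+2$ zeros, so it suffices to treat $u=\zeta_1$.

Write $\xi=\xi_1$, $\zeta=\zeta_1$ and $h=\eta\beta$. Evaluate \eqref{transfer} at $u=-\zeta$, where the last $R$-matrix is $[\eta]\mathsf P$. By evenness and the trace formula in \eqref{KL},
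\begin{multline*}
\T(\zeta)=[\eta][2\eta-2\xi]\,\K_{L,1}(-\xi)\,\check R_{12}(-\xi-\xi_2)\cdots\check R_{N-1,N}(-\xi-\xi_N)\\
\times\K_{R,N}(-\xi)\,\check R_{N-1,N}(\xi_N-\xi)\cdots\check R_{12}(\xi_2-\xi).
\end{multline*}
By Proposition~\ref{prop-exch}, the factors to the right of $\K_{L,1}$ carry $\xi$ to the last site, reflect it and carry it back. Hence
\[
\T(\zeta)\Psi(\bmu)=\frac{\A(-\zeta)}{\aL(-\xi)}\,\K_{L,1}(-\xi)\,\Psi(\bmu)|_{\xi\to-\xi},\qquad
\frac{\A(-\zeta)}{\aL(-\xi)}=(-1)^N[\eta][2\zeta-\eta]\,W_2(\zeta).
\]
We insert \eqref{rec} and use \eqref{KL}. The change $\xi\to-\xi$ turns $P(\zeta)$ into $P(\zeta+\eta)$, and $\D P(\zeta)=\A(-\zeta)P(\zeta+\eta)$. So the components along $v_+$ cancel in the following difference, in which $t=z+\eta/2$:
\begin{multline}\label{diff}
\Big(\T(\zeta)-\frac{\D P(\zeta)}{P(\zeta)}\Big)\Psi(\bmu)=\frac{(-1)^N\varpi(\zeta)\,c_1(\bmu)}{[h][2\xi]}\\
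\times\sum_{z\in\pm\bmu}\bigg\{\aL(\xi)\frac{[t+\xi-h]}{[t+\xi]}-\aL(-\xi)\frac{[t-\xi-h]}{[t-\xi]}\bigg\}\,
\rho_2(z|\bmu)\;v_-\otimes\Psi_2(\bmu\setminus z).
\end{multline}
By \eqref{gauge}, $\aL(-t)$ is an affine function of $g(t)=\cosh(2t-h)$. Also $2[t\pm\xi-h][t\mp\xi]=g(t)-g(\pm\xi)$ and $g(-\xi)-g(\xi)=2[h][2\xi]$. The curly bracket therefore equals
\[
\frac{[h][2\xi]\,\aL(-t)}{[t+\xi][t-\xi]} .
\]
Now apply \eqref{down}, and note that
\[
\frac{c_1(\bmu)}{c_1(\bmu\setminus z)\,[t+\xi][t-\xi]}=\frac{w_1(z)}{x(z)-x(\zeta)} .
\]
With $w_1\rho_2=\rho_1$ and \eqref{rhoY}, the right-hand side of \eqref{diff} becomes
\[
\varpi(\zeta)\sum_{z\in\pm\bmu}\frac{Y_\bmu(z)}{Q_{\bnu\setminus z}(z)}\,\Psi(\bnu\setminus z),\qquad \bnu=\bmu\cup\zeta .
\]
Summing over the sign of $z$ gives \eqref{off} at $u=\zeta$.
\end{proof}

\section{Action of local operators on Bethe states}\label{sec-act}

Let $1\le m\le N$, and let $\boldsymbol\epsilon,\boldsymbol\epsilon'\in\{1,2\}^m$ satisfy
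\begin{equation}\label{neutral}
\sum_{n=1}^m(\epsilon'_n-\epsilon_n)=0 .
\end{equation}
Under this condition, the operators considered in \cite{NT24} are
\begin{gather}
\underline E=\prod_{n=1}^mS_n(-\xi_n|\alpha-1,\bar b_n)\,E_n^{\epsilon'_n,\epsilon_n}\,S_n(-\xi_n|\alpha+1,b_n)^{-1},\label{defE}\\
b_n=\beta-\sum_{k=1}^n(-1)^{\epsilon_k},\qquad \bar b_n=\beta-\sum_{k=1}^n(-1)^{\epsilon'_k},
\end{gather}
where the $E^{i,j}$ are the elementary $2\times2$ matrices. We identify the labels $1,2$ with $+,-$. Column $\epsilon'_n$ of $S(u|\alpha-1,\bar b_n)$ is the same as that of $S(u|\alpha,\bar b_{n-1})$. Row $\epsilon_n$ of the adjugate of $S(u|\alpha+1,b_n)$ is the same as that of the adjugate of $S(u|\alpha,b_{n-1})$. Since $\det S(u|\alpha,\beta)=-2e^{u-\eta\alpha}[\eta\beta]$, we obtain
\begin{equation}\label{Epath}
\underline E=\bigotimes_{n=1}^m\frac{e^\eta\,[\eta b_{n-1}]}{[\eta b_n]}\;v_{\epsilon'_n}(\xi_n,\eta\bar b_{n-1})\,v^*_{\epsilon_n}(\xi_n,\eta b_{n-1}).
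\end{equation}

Let $i_1<\dots<i_s$ be the sites where $\epsilon_n=2$, and $i_{s+1}>\dots>i_m$ those where $\epsilon'_n=1$. There are $m$ of them in total by \eqref{neutral}. Define
\begin{equation}\label{gp}
g_p(z)=\prod_{k=1}^{i_p-1}[z-\zeta_k]\times
\begin{cases}
[z-\zeta_{i_p}-\eta(1+b_{i_p})]\,\prod_{k=i_p+1}^m[z-\zeta_k-\eta],&p\le s,\\[1mm]
[z-\zeta_{i_p}+\eta(1-\bar b_{i_p})]\,\prod_{k=i_p+1}^m[z-\zeta_k+\eta],&p>s.
\end{cases}
\end{equation}
Let $\bla$ be a set of $M$ roots, for now arbitrary. Put $Q=Q_\bla$, $Y=Y_\bla$, $\bze=(\zeta_1,\dots,\zeta_m)$ and $\Lambda=\bla\cup\bze$. We call $\bz=(z_1,\dots,z_m)$ \emph{admissible} if the $x(z_p)$ are pairwise distinct and
\[
z_p\in\pm\bla\quad(p\le s),\qquad z_p\in\pm\bla\cup\{\zeta_{i_p},\dots,\zeta_m\}\quad(p>s).
\]
Finally, set
\begin{align}
\mathcal C&=\frac{(-1)^s}{\prod_{1\le l<k\le m}[\xi_k-\xi_l]\,\prod_{1\le l\le k\le m}[\xi_k+\xi_l]}\,\prod_{n=1}^m\frac{e^\eta\,\aL(-\xi_n)}{[\eta b_n]},\label{defC}\\
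H(\bz)&=\frac1{\prod_{q<p}[z_q-z_p-\eta][z_q+z_p+\eta]}\,\prod_{p=1}^m\frac{g_p(z_p)\prod_{k=1}^m[z_p+\xi_k+\he]}{\aL(-z_p-\he)},\label{defH}\\
\Pi(\bz)&=\prod_{p=1}^m\frac{Y(z_p)}{Q_{\Lambda\setminus\{z_1,\dots,z_p\}}(z_p)}
=\prod_{q<p}\big(x(z_p)-x(z_q)\big)\prod_{p=1}^m\frac{Y(z_p)}{Q_{\Lambda\setminus z_p}(z_p)} .\label{defPi}
\end{align}

\begin{proposition}\label{prop-act}
One has
\begin{equation}\label{act}
\underline E\,\Psi(\bla)=(-1)^m\,\mathcal C\sum_{\bz\ \mathrm{admissible}}H(\bz)\,\frac{\Pi(\bz)}{\Pi(\bze)}\,\Psi(\Lambda\setminus\bz).
\end{equation}
\end{proposition}

\begin{proof}
We apply the covectors of \eqref{Epath} at the sites $1,\dots,m$ by means of \eqref{rec}. We then attach the vectors at the sites $m,\dots,1$ by means of \eqref{down} and \eqref{up}. The heights which occur at site $n$ are $\eta b_{n-1}$ in the first stage and, by \eqref{neutral}, $\eta\bar b_{n-1}$ in the second, as \eqref{Epath} requires. If $\bmu$ is the current set of roots, the rules are as follows.
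\begin{itemize}
\item Detaching site $n$ gives a factor $Q_\bmu(\zeta_n)/[\eta b_{n-1}]$. If $n=i_p$ with $p\le s$, it also removes a root $z_p$, with weight $\rho_{n+1}(z_p|\bmu)\,[z_p-\zeta_n-\eta b_{n-1}]/[z_p-\zeta_n]$.
\item Attaching site $n$ gives a factor $1/c_n(\bmu)$ and adds the root $\zeta_n$. If $n=i_p$ with $p>s$, it then removes a root $z_p$, with weight $-\rho_n(z_p|\bmu\cup\zeta_n)\,[z_p-\zeta_n-\eta\bar b_{n-1}]/[z_p-\zeta_n+\eta]$.
\end{itemize}
The choices $z_p=-\zeta_k$ with $k\ge n$ have weight zero, since $W_n(-\zeta_k)=0$. The result is thus a sum of the vectors $\Psi(\Lambda\setminus\bz)$ over admissible $\bz$, and it remains to multiply the weights.

Let $I_p=\emptyset$ for $p\le s$ and $I_p=\{i_p,\dots,m\}$ for $p>s$. The root $z=z_p$ is removed from the set $\bmu_p=(\bla\cup\{\zeta_k\}_{k\in I_p})\setminus\{z_1,\dots,z_{p-1}\}$. We have $\rho_n=\rho_1/\prod_{k<n}w_k$ and, by \eqref{rhoY},
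\[
\rho_1(z|\bmu_p)=\frac{(-1)^N\,Y(z)}{\aL(-z-\he)\,Q_{\Lambda\setminus\{z_1,\dots,z_p\}}(z)}\;
\frac{\prod_{k\in I_p}\big(x(z+\eta)-x(\zeta_k)\big)\prod_{k\le m,\,k\notin I_p}\big(x(z)-x(\zeta_k)\big)}{\prod_{q<p}\big(x(z+\eta)-x(z_q)\big)} .
\]
The first fractions produce $(-1)^{Nm}\,\Pi(\bz)$ and the denominators $\aL$ of \eqref{defH}. The products over $q<p$ produce the prefactor of \eqref{defH}, times $(-1)^{m(m-1)/2}$.

Removing $z$ also divides $Q_\bmu(\zeta_k)$ by $x(\zeta_k)-x(z)$ at each site $k$ detached later, and divides $c_k(\bmu)$ by $x(\zeta_k+\eta)-x(z)$ at each site $k$ attached later. The total factor coupling $z$ to a site $k\neq i_p$ is therefore
\begin{align*}
k<i_p:&&\frac{(x(z)-x(\zeta_k))\,(x(\zeta_k+\eta)-x(z))}{w_k(z)}&=[z-\zeta_k]\,[z+\xi_k+\he],\\
k>i_p,\ p\le s:&&\frac{(x(z)-x(\zeta_k))\,(x(\zeta_k+\eta)-x(z))}{x(\zeta_k)-x(z)}&=[z-\zeta_k-\eta]\,[z+\xi_k+\he],\\
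k>i_p,\ p>s:&&x(z+\eta)-x(\zeta_k)&=[z-\zeta_k+\eta]\,[z+\xi_k+\he].
\end{align*}
For $k=i_p$ one gets the first line if $p\le s$ and the third line if $p>s$, multiplied by the ratio of brackets in the corresponding rule. As $b_{i_p-1}=b_{i_p}+1$ for $p\le s$ and $\bar b_{i_p-1}=\bar b_{i_p}-1$ for $p>s$, these factors make up the numerators of \eqref{defH}, times $(-1)^{m-s}$.

The coefficient of $\Psi(\Lambda\setminus\bz)$ is thus $H(\bz)\,\Pi(\bz)$ times
\begin{equation}\label{rest}
(-1)^{Nm+m-s+m(m-1)/2}\prod_{n=1}^m\frac{e^\eta}{[\eta b_n]}\,\frac{Q(\zeta_n)}{c_n(\bla)\prod_{k=n+1}^m\big(x(\zeta_n+\eta)-x(\zeta_k)\big)} .
\end{equation}
Multiply \eqref{rest} by $\Pi(\bze)$, and use
\[
Y(\zeta_n)=(-1)^N\frac{\aL(-\xi_n)\,c_n(\bla)}{[2\xi_n]}\prod_{l<n}w_l(\zeta_n),\qquad
\frac{w_l(\zeta_k)}{(x(\zeta_l)-x(\zeta_k))(x(\zeta_l+\eta)-x(\zeta_k))}=\frac{-1}{[\xi_k-\xi_l][\xi_k+\xi_l]} .
\]
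The product is $(-1)^m\mathcal C$.
\end{proof}

\section{Matrix elements of local operators in the finite chain}\label{sec-mat}

We now take for $\bla$ a solution of the Bethe equations $\D Q(\lambda_j)=0$, that is,
\begin{equation}\label{bethe}
Y(-\lambda_j)=-Y(\lambda_j),\qquad j=1,\dots,M,
\end{equation}
and we set $\tau(u)=\D Q(u)/Q(u)$. The matrices $\mathcal N$ and $\mathcal M$ of \cite{NT24}, of sizes $M\times M$ and $M\times m$, are
\begin{align}
\mathcal N_{jk}&=i\,\delta_{jk}\,\partial_u\log\frac{Y(u)}{Y(-u)}\Big|_{u=\lambda_j}
+\sum_{\sigma=\pm}\frac{i\sigma\,[2\eta]}{[\lambda_j-\sigma\lambda_k+\eta][\lambda_j-\sigma\lambda_k-\eta]}
=i\,\frac{d}{d\lambda_j}\log\frac{Y(\lambda_k)}{Y(-\lambda_k)},\label{defN}\\
\mathcal M_{jk}&=\sum_{\sigma=\pm}\frac{i\sigma\,[\eta]}{[\xi_k-\sigma\lambda_j+\he][\xi_k-\sigma\lambda_j-\he]}
=i\,\frac{\partial}{\partial\lambda_j}\log\frac{Q(\zeta_k+\eta)}{Q(\zeta_k)} .\label{defM}
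\end{align}
The derivative $d/d\lambda_j$ acts both on the argument of $Y$ and on the roots of $Q$.

We call the solution \emph{regular} if the $x(\lambda_j)$ are distinct, $[2\lambda_j]\ne0$, $\A(\pm\lambda_j)Q(\lambda_j\mp\eta)\ne0$ and $\det\mathcal N\ne0$. These are the usual conditions for the Gaudin matrix $\mathcal N$ to be defined and invertible. They are tacit in \cite{NT24}, whose formula contains $\mathcal N^{-1}$. They imply $\varpi(\lambda_j)\neq0$ and $Q(\zeta_n)Q(\zeta_n+\eta)\ne0$. For $1\le k\le m$ we put
\begin{equation}
\Omega_k(\pm\lambda_j)=(\mathcal N^{-1}\mathcal M)_{jk},\qquad \Omega_k(\zeta_l)=-\delta_{kl},\qquad
\sigma(\pm\lambda_j)=\pm1,\qquad\sigma(\zeta_l)=1 .
\end{equation}

\begin{proposition}\label{prop-sp}
Let $\bla$ be a regular solution, and let $\bra Q$ be any covector such that $\bra Q\T(u)=\tau(u)\bra Q$. For admissible $\bz$,
\begin{equation}\label{sp}
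\Pi(\bz)\,\bra Q\Psi(\Lambda\setminus\bz)\rangle=(-1)^m\prod_{p=1}^m\sigma(z_p)\,\det_{1\le p,k\le m}\Omega_k(z_p)\;\Pi(\bze)\,\bra Q\Psi(\bla)\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bnu\subset\Lambda$ have $M+1$ elements. Pairing \eqref{off} with $\bra Q$ gives
\begin{equation}\label{linsys}
\sum_{z\in\bnu}\frac{\D P(z)-\tau(z)P(z)}{\varpi(z)}\;\frac{\bra Q\Psi(\bnu\setminus z)\rangle}{Q_{\bnu\setminus z}(z)}=0
\end{equation}
for $P=Q_{\bnu\setminus u}$ and any $u\in\bnu$. These $M+1$ polynomials span all the polynomials in $x$ of degree at most $M$, so \eqref{linsys} holds for all of them.

Choose $P=-\partial Q/\partial\lambda_j=[2\lambda_j]\,Q_{\bla\setminus\lambda_j}$, and call $\phi_j(z)$ the first fraction in \eqref{linsys}. Since $\A(\zeta_k)=0$,
\[
\phi_j(\zeta_k)=-Y(\zeta_k)\,\frac{\partial}{\partial\lambda_j}\log\frac{Q(\zeta_k+\eta)}{Q(\zeta_k)}=i\,Y(\zeta_k)\,\mathcal M_{jk}.
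\]
Since $\tau(\lambda_k)P(\lambda_k)=\delta_{jk}(\D Q)'(\lambda_k)$, we get from \eqref{rhoY} and \eqref{bethe}
\[
\phi_j(\lambda_k)=-\frac{d}{d\lambda_j}\big(Y(\lambda_k)+Y(-\lambda_k)\big)=i\,Y(\lambda_k)\,\mathcal N_{jk}.
\]

For $\bz\in\Lambda^m$ with distinct entries, let $F(\bz)$ be the left-hand side of \eqref{sp}, and put $F(\bz)=0$ if two entries coincide. By \eqref{defPi}, $F$ is alternating. Equation \eqref{linsys} for $\bnu=\Lambda\setminus\{z_1,\dots,z_{m-1}\}$ reads
\[
\sum_{k=1}^M\mathcal N_{jk}\,F(z_1,\dots,z_{m-1},\lambda_k)+\sum_{k=1}^m\mathcal M_{jk}\,F(z_1,\dots,z_{m-1},\zeta_k)=0,\qquad j=1,\dots,M.
\]
In other words, $F(\dots,z)=-\sum_k\Omega_k(z)\,F(\dots,\zeta_k)$ for every $z\in\Lambda$. By antisymmetry the same holds in each of the $m$ arguments, so $F(\bz)=(-1)^m\det[\Omega_k(z_p)]\,F(\bze)$. Finally, by \eqref{bethe}, replacing $z_p=\lambda_j$ by $-\lambda_j$ changes the sign of $\Pi(\bz)$.
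\end{proof}

We can now state the formula of \cite{NT24}, with the genericity assumption dropped. Its left-hand side makes sense when $\tau$ is a simple eigenvalue, meaning that its joint generalized eigenspace is a line. The left and right eigenvectors $\bra Q$ and $\ket Q$ are then unique up to scale, and $\langle Q|Q\rangle\ne0$. This is the setting of \cite{NT24}, where the inhomogeneities are chosen so that the whole spectrum is simple.

\begin{theorem}\label{thm}
Let the boundary parameters satisfy \eqref{constraint}, let $\alpha,\beta$ be given by \eqref{gauge}, and let $\boldsymbol\epsilon,\boldsymbol\epsilon'$ satisfy \eqref{neutral}. Let $\bla$ be a regular solution of the Bethe equations for which $\tau$ is a simple eigenvalue of $\T$. Then, whenever the denominators below do not vanish,
\begin{multline}\label{main}
\frac{\bra Q\underline E\ket Q}{\langle Q|Q\rangle}
=\frac{(-1)^s}{\prod_{l<k}[\xi_k-\xi_l]\,\prod_{l\le k}[\xi_k+\xi_l]}\,\prod_{n=1}^m\frac{e^\eta}{[\eta b_n]}\;
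\sum_{\bz\ \mathrm{admissible}}\frac{\prod_{p}\sigma(z_p)\,g_p(z_p)\,\prod_{p,k}[z_p+\xi_k+\he]}{\prod_{q<p}[z_q-z_p-\eta][z_q+z_p+\eta]}\\
\times\prod_{k=1}^m\frac{[\xi_k-\varphi_-]\cosh(\xi_k+\psi_-)}{[z_k+\he-\varphi_-]\cosh(z_k+\he+\psi_-)}\;\det_{1\le p,k\le m}\Omega_k(z_p),
\end{multline}
where the indices $k,l,p,q$ range over $\{1,\dots,m\}$ and $g_p$ is given by \eqref{gp}.
\end{theorem}

\begin{proof}
Suppose first that the parameters are generic. By \eqref{off} and the Bethe equations, $\T(u)\Psi(\bla)=\tau(u)\Psi(\bla)$. By \eqref{rec}, the component of $\Psi(\bla)$ along $\bigotimes_nv_+^*(\xi_n,h(n,M))$ is
\[
\gamma_M\prod_{n=1}^N\frac{Q(\zeta_n)}{[h(n,M)]}\ne0 .
\]
We may therefore take $\ket Q=\Psi(\bla)$. Pairing \eqref{act} with $\bra Q$ and inserting \eqref{sp} shows that the mean value is $\mathcal C\sum_\bz H(\bz)\prod_p\sigma(z_p)\det\Omega_k(z_p)$. This is \eqref{main}.

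In general, we perturb $\eta,\xi_n,\varphi_\pm,\psi_\pm$, and let $\tau_+,\eta\alpha,\eta\beta$ follow according to \eqref{constraint} and \eqref{gauge}. By \eqref{defN}, $\mathcal N$ is the Jacobian matrix of the logarithmic Bethe equations, so $\bla$ extends to an analytic family of regular solutions. The corresponding eigenvalue stays simple, and its spectral projector $\ket Q\bra Q/\langle Q|Q\rangle$ is continuous. Both sides of \eqref{main} are thus continuous, and they agree on a dense set of parameters.
\end{proof}

\begin{rem}
In \cite{NT24} the variable $z_p$ is written $\lambda^\sigma_{\textsc b_p}$, with $\lambda_{M+j}=\zeta_{m+1-j}$, and the sum also includes non-admissible sequences. Those contribute nothing: either the determinant has two equal rows, or $g_p(z_p)=0$. Apart from misprinted indices in the definition of $\Omega$, the only difference from \eqref{main} is that the printed formula has $\prod_{l<k}[\xi_k+\xi_l]$ in place of $\prod_{l\le k}[\xi_k+\xi_l]$. The missing factors $\sinh2\xi_k$ do appear in the half-infinite chain formula of \cite{NT24}, and they are needed. Indeed, for $m=1$, \eqref{Epath} gives
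\[
[\eta(\beta+1)]\,\underline E^{1,1}+[\eta(\beta-1)]\,\underline E^{2,2}=e^\eta[\eta\beta]\,\mathrm{Id}.
\]
In this combination the terms $z_1=\pm\lambda_j$ of \eqref{main} cancel. The term $z_1=\zeta_1$ gives $e^\eta[\eta\beta]$ with the factor $1/[2\xi_1]$ included, and $e^\eta[\eta\beta][2\xi_1]$ without it.
\end{rem}

\begin{rem}
The gauge conditions of \cite{NT24} contain one further sign $\epsilon_-$, and \eqref{gauge} is the choice $\epsilon_-=\epsilon_{\varphi_-}$. The opposite choice gives $\sinh\eta\beta=0$, so that $S(u|\alpha,\beta)$ is not invertible. This choice has to be excluded, since the formula is then false.

To see this, take $N=M=m=1$, $\epsilon_1=\epsilon'_1=2$ and $\xi_1=\varphi_-$, with the other free parameters generic. The Bethe equation is quadratic in $x(\lambda_1)$. One root is $x(\zeta_1)$ and the other is regular. For the latter, the right-hand side of \eqref{main} vanishes in either gauge, and $\tau(\zeta_1)=0$.

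Let $v_\pm(\xi)$ stand for $v_\pm(\xi,\eta\beta)$ in the gauge \eqref{gauge}. By \eqref{KL}, the operator $\T(\zeta_1)\propto\K_L(-\xi_1)\K_R(-\xi_1)$ has image $\mathbb Cv_-(\xi_1)$ and kernel $\mathbb C\,\K_R(\xi_1)v_+(-\xi_1)$. Hence $\bra Q$ annihilates $v_-(\xi_1)$ and not $v_+(\xi_1)$. By \eqref{KIRF} with $\theta=\chi-2\eta$, the vector $\ket Q$ is not parallel to $v_+(\xi_1)$. In the singular gauge, $\underline E$ has both kernel and image equal to $\mathbb Cv_+(\xi_1)$, so its mean value is not zero.
\end{rem}

\section{Conclusion and outlook}

We have derived the finite-chain formula of \cite{NT24} from the recursion \eqref{rec}, and each part of the formula has a visible origin. The first $s$ summation variables are the roots removed when the sites are detached. The other $m-s$ are the roots removed when the sites are attached again. The determinant appears because the normalized scalar products form an alternating function, determined in each argument by one linear system. The constraint is used only once, in the reflection relation at the last site.

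The multiple integrals of \cite{NT24} for the half-infinite chain are obtained there from \eqref{main}, under assumptions on the Bethe roots of the ground state which rely on the conjecture of \cite{NR03}. We have not examined these assumptions, and that step is unchanged.

Two questions seem natural. The rules of section~\ref{sec-act} still apply when \eqref{neutral} fails, but they then lead to vectors with a different number of roots and a shifted gauge, to which \eqref{off} does not apply. One would like a linear system for the scalar products of these vectors. One may also ask whether an elliptic version of \eqref{rec} gives a similar proof of the XYZ formulas of \cite{NT25}.

\end{document}
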